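\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{Ping-Pong for Lattices on Exotic Buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Euclidean buildings of dimension two need not come from algebraic groups, and their lattices need not be linear. We develop ping-pong arguments that apply to every irreducible building of this dimension. The main step is to find chambers at infinity that are opposite their own translates, which we do by deforming paths in the generalized polygon at infinity. We deduce that every cocompact lattice contains an undistorted copy of $\Z^2*\Z$; that torsion-free lattices satisfy no mixed identities, now also in type $\widetilde G_2$; and that every lattice, cocompact or not and with or without torsion, has a selfless reduced $C^*$-algebra.
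\end{abstract}

\maketitle

\section{Introduction}

A torsion-free group acting discretely on a tree is free, and ping-pong on the ends of the tree produces such groups in abundance. One dimension higher, the subgroups of lattices are much harder to describe. Dimension two is also the only dimension above one in which a locally finite irreducible Euclidean building can be \emph{exotic}, meaning that it is not the Bruhat--Tits building of an algebraic group. Lattices on exotic buildings can be non-linear \cite{BCL}, can fail to be residually finite \cite{TW}, and can even be simple \cite{LW}. Arguments that use coordinates or the Zariski topology therefore do not reach them.

Throughout, $X$ is a thick, locally finite Euclidean building of type $\widetilde A_2$, $\widetilde C_2$ or $\widetilde G_2$, with its complete system of apartments and its CAT(0) metric $d_X$. We call the triangles of $X$ \emph{alcoves}, and we write $\Aut(X)$ for the group of simplicial automorphisms. For background we refer to \cite{AB} and \cite{BH}.

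\begin{defn}
A subgroup $\Gamma\leq\Aut(X)$ is a \emph{lattice} if the stabilizer $\Gamma_C$ of each alcove $C$ is finite and $\sum 1/|\Gamma_C|<\infty$, where the sum runs over representatives of the orbits of alcoves. A finitely generated subgroup of $\Aut(X)$ is \emph{undistorted} if its orbit maps into $X$ are quasi-isometric embeddings.
\end{defn}

Ballmann and Brin showed that a cocompact lattice contains both $\Z^2$ and a non-abelian free group \cite[Theorems 8.9 and 8.10]{BB}. Combining the two kinds of subgroup is more delicate, because $\Z^2$ contains translations parallel to walls, and these do not contract the space of chambers at infinity to a point. Douba, Kubrak and Tsouvalas overcame this for $SL_3$ by computing valuations of slopes in the projective plane.

\begin{theorem}[Douba--Kubrak--Tsouvalas, \cite{DKT}]
Every lattice in $SL_3(k)$, where $k$ is a non-Archimedean local field, contains an undistorted subgroup isomorphic to $\Z^2*\Z$.
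\end{theorem}

Two further properties express that a group has many elements that are almost free from it. A group $\Gamma$ is \emph{mixed-identity free} if for each nontrivial $W\in\Gamma*\langle x\rangle$ there is $g\in\Gamma$ with $W(g)\neq1$. The reduced $C^*$-algebra $A=C^*_r(\Gamma)$ of an infinite group is \emph{selfless} if the diagonal embedding of $A$ in some ultrapower extends to a trace-preserving embedding of the reduced free product $A*A$. This notion is due to Robert \cite{Ro}, who showed that it implies simplicity, stable rank one and strict comparison. It was established for non-abelian free groups in \cite{AGKP}, and for large classes of linear groups in \cite{Oz} and \cite{Vi}.

For exotic buildings, the closest earlier work is that of Le Bars, Leibtag and Vigdorovich \cite{LLV}. They proved both properties for groups acting freely and cocompactly on buildings of type $\widetilde A_2$ and $\widetilde C_2$. Bell \cite{Be} has since obtained selflessness for some groups with torsion by building on their theorem. These results leave out type $\widetilde G_2$. To our knowledge, the existence of $\Z^2*\Z$ in lattices on exotic buildings has not been established in any type.

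We settle all three questions by a single method. Let $\Gamma$ be a lattice on $X$.

\begin{itemize}
\item For every subgroup $H\cong\Z^2$ of $\Gamma$ there are a finite-index subgroup $H'\leq H$ and an element $g\in\Gamma$ of infinite order such that $\langle H',g\rangle$ is the free product $H'*\langle g\rangle$ and is undistorted. In particular, every cocompact lattice contains an undistorted $\Z^2*\Z$ (Theorem \ref{theorem:free_product}).
\item If $\Gamma$ is torsion-free, then it is mixed-identity free (Theorem \ref{theorem:mif}). The new case here is $\widetilde G_2$.
\item The algebra $C^*_r(\Gamma)$ is selfless, with no assumption on type, torsion or cocompactness (Theorem \ref{theorem:selfless}).
\end{itemize}

In Section \ref{section:generic} we introduce a condition on chambers at infinity, ``generic position,'' and show that it holds on a dense open set. Section \ref{section:translations} studies automorphisms that translate an apartment. Section \ref{section:opposite} is the heart of the paper: it shows how to pass from a generic chamber to one that is opposite its translates. The three theorems follow in Section \ref{section:pingpong}, and Section \ref{section:questions} lists some questions that we cannot answer.

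We rely on two features of the non-Archimedean setting. A translation is either parallel to a wall or moves that wall by a definite amount. Moreover, a highly divisible power of a translation parallel to a wall acts almost trivially in the transverse direction. As a result, a small finite-index subgroup of $\Z^2$ moves a generic chamber close to a \emph{finite} set, and only finitely many conditions need to be checked.

\section{Chambers at Infinity in Generic Position}\label{section:generic}

This section describes the polygon at infinity of $X$ and defines generic position. We first recall its combinatorics and topology, and then explain how its paths can be deformed.

The boundary $\partial X$ is a \emph{generalized $m$-gon}, where $m=3$, $4$ or $6$ according to the type of $X$. That is, it is a bipartite graph of diameter $m$ and girth $2m$. From now on \emph{vertex} means a vertex of this graph, and its edges are called \emph{chambers}. We write $d$ for the graph distance, so that the Tits metric is $\frac{\pi}{m}d$. A path without backtracking of length at most $m$ is a geodesic, and geodesics of length less than $m$ are determined by their endpoints. Two points of $\partial X$ at Tits distance $\pi$ are called \emph{opposite}, as are two chambers with opposite midpoints.

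\begin{defn}
Two vertices $x$ and $y$ are \emph{far} from each other if $d(x,y)\geq m-1$. A chamber is far from a vertex $y$ if both of its vertices are.
\end{defn}

Since the graph is bipartite, two chambers are opposite if and only if one is far from both vertices of the other. Uniqueness of short geodesics gives the following observation.
\begin{equation}\label{equation:neighbors}
\text{If $d(x,y)\geq m-2$, then at most one neighbor of $x$ is not far from $y$.}
\end{equation}

We will use some standard facts about apartments; see \cite[Chapter 11]{AB}. Every flat plane in $X$ is an apartment, and every geodesic line lies in an apartment. Two chambers at infinity belong to a common apartment, and so do an alcove and a chamber at infinity. Two apartments with a common chamber at infinity have a sector in common.

The \emph{type} of a point of $\partial X$ is its image under the folding of the bipartite graph onto one edge. The points of a given type form a compact metrizable space in the cone topology. As $X$ is locally finite, this topology has a simple description.
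\begin{equation}\label{equation:locally_constant}
\parbox{0.82\textwidth}{Fix $p\in X$ and $R>0$. As $\xi$ ranges over the points of one type, the initial segment of length $R$ of the ray $[p,\xi)$ takes finitely many values and is a locally constant function of $\xi$.}
\end{equation}
We identify each chamber with its midpoint, which makes the set $\Ch$ of chambers a compact space. A sequence of chambers converges if and only if both of its sequences of vertices do. Hence adjacency is a closed relation. By compactness, $d$ is lower semicontinuous on pairs of vertices, so being far and being opposite are open conditions. Likewise, if $x_j\to x$, $y_j\to y$ and $d(x_j,y_j)=d(x,y)<m$, then the geodesics from $x_j$ to $y_j$ converge to the geodesic from $x$ to $y$.

The next lemma belongs to the theory of compact polygons (see \cite{GKVW}). We include its short proof, since it is our substitute for the Zariski topology.

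\begin{lemma}\label{lemma:deform}
Let $x$ and $y$ be adjacent vertices.
\begin{enumerate}
\item If $x_j\to x$, then there are neighbors $y_j$ of $x_j$ with $y_j\to y$.
\item The vertex $y$ is a limit of other neighbors of $x$.
\item The chambers that are far from a given vertex form a dense open subset of $\Ch$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Extend $(x,y)$ to a geodesic of length $m-1$ ending at a vertex $z$. For large $j$ we have $d(x_j,z)=m-1$, by semicontinuity and parity. Let $y_j$ be the neighbor of $x_j$ on the geodesic to $z$.

(2) Let $F$ be an apartment with the chamber $\{x,y\}$ at infinity, and let $p\in F$. Choose a wall of $F$ parallel to $[p,x)$, on the side of $y$, at distance more than $R$ from $p$. By thickness, some apartment $F'$ meets $F$ exactly in the half-plane that is bounded by this wall and contains $p$. The isometry $F\to F'$ fixing the half-plane sends $y$ to a neighbor $y'\neq y$ of $x$. The rays $[p,y)$ and $[p,y')$ agree up to length $R$.

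(3) By (1), the two maps sending a chamber to its vertices are open. So it is enough to approximate $x$ by vertices far from a given vertex $z$. If $d(x,z)\leq m-2$, choose a neighbor $x_1$ of $x$ with $d(x_1,z)=d(x,z)+1$. By (2), there are neighbors $x'\neq x$ of $x_1$ arbitrarily close to $x$, and these satisfy $d(x',z)=d(x,z)+2$. Repeat as needed.
\end{proof}

Parts (1) and (2) allow us to \emph{bend} a path $(p_0,\dots,p_k)$ at the vertex $p_{i-1}$. This means that we keep $p_0,\dots,p_{i-1}$, replace $p_i$ by a different neighbor of $p_{i-1}$, and adjust the later vertices, with all changes arbitrarily small. The new $p_i$ can be chosen outside any given finite set. If the old path has no backtracking, then neither does the new one.

Now let $s$ and $s'$ be opposite vertices, and let $c$ be a chamber far from $s'$. One vertex of $c$ is opposite $s'$. The other, which we call $x(c)$, has distance $m-1$ from $s'$. Let $y(c)$ be the neighbor of $s'$ on the geodesic to $x(c)$. Then $d(s,y(c))=m-1$, and we let $e(c)$ be the neighbor of $s$ on the geodesic to $y(c)$. Set
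\[
\pi_{s,s'}(c)=\{s,e(c)\}.
\]
This chamber depends continuously on $c$. We will see in Section \ref{section:opposite} that it is the limit of $c$ under suitable translations from $s'$ towards $s$.

\begin{defn}
A chamber $c$ is \emph{generic} for $(s,s')$ if it is far from $s'$ and opposite $\pi_{s,s'}(c)$.
\end{defn}

\begin{example}
(1) Let $m=3$, so that $\partial X$ is the incidence graph of a projective plane. Let $s$ be a point and $s'$ a line not through $s$. For a flag $c=\{p,L\}$ far from $s'$, the vertex $e(c)$ is the line joining $s$ to $L\cap s'$. The flag is generic exactly when $p\notin s'$ and $s\notin L$.

(2) Let $m=4$, and let $s$ and $s'$ be non-collinear points of the quadrangle. A flag $\{p,L\}$ far from both $s$ and $s'$ is generic exactly when $L$ contains no point collinear with both. So for $m>3$, being generic is stronger than being far from $s$ and $s'$.
\end{example}

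\begin{proposition}\label{proposition:generic}
Let $s$ and $s'$ be opposite vertices.
\begin{enumerate}
\item The chambers generic for $(s,s')$ form a dense open subset of $\Ch$.
\item If $x$ is a vertex of such a chamber and $z$ is a vertex on a geodesic from $s$ to $s'$, then $d(x,z)>\frac m2-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Openness follows from continuity of $\pi_{s,s'}$. By Lemma \ref{lemma:deform}(3), it suffices to approximate a chamber $c$ that is far from $s$ and $s'$. Put $e=e(c)$, and let $(p_0,\dots,p_m)$ be the geodesic with $p_0=s'$, $p_1=y(c)$ and $c=\{p_{m-1},p_m\}$. We have $d(p_1,e)=m-2$. For $i=2,\dots,m$ in turn, use \eqref{equation:neighbors} to bend the path at $p_{i-1}$ so that $p_i$ becomes far from $e$.

Let $c'$ be the last edge of the resulting path. It is far from $s'$, and $e(c')=e$ because $p_1$ has not moved. It is far from $e$ because $m-1\geq2$, and it is far from $s$ if the changes were small. So $c'$ is generic.

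(2) Let $c$ be the chamber. We have
\[
2(m-1)\leq d(x,s)+d(x,s')\leq 2d(x,z)+d(z,s)+d(z,s')=2d(x,z)+m.
\]
Suppose that $d(x,z)\leq\frac m2-1$. Then equality holds throughout. Thus $x=x(c)$, the vertex $z$ lies on the geodesic from $x$ to $s'$, and $d(z,s)=d(z,s')=\frac m2$. It follows that $y(c)$ lies between $z$ and $s'$, and then that $e(c)$ lies between $s$ and $z$. This gives $d(x,e(c))\leq m-2$, although $c$ is far from $e(c)$.
\end{proof}

\section{Automorphisms That Translate an Apartment}\label{section:translations}

In this section we describe how translations act on $\Ch$, and we show that a lattice contains many of them. We then use one translation to construct large families of chambers in general position.

If $F$ is an apartment, we identify $\partial F$ with the circle of unit vectors of $F$. For $\zeta\in\partial F$, let $Q_\zeta$ be the closed cone of vectors over the smallest simplex containing $\zeta$. This is a ray if $\zeta$ is a vertex, and a Weyl cone otherwise.

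\subsection{Contraction and Displacement}

Both estimates in this subsection come from the following lemma.

\begin{lemma}\label{lemma:anchor}
Let $\zeta\in\partial F$, and let $\xi\in\partial X$ be opposite $-\zeta$. There is a point $p\in F$ with the following property. For every $\xi'$ of the same type as $\xi$ and close enough to it, some apartment contains $p-Q_\zeta$ and has $\xi'$ as its direction opposite to $-\zeta$.
\end{lemma}

\begin{proof}
Choose an apartment whose boundary contains $\xi$ and a chamber of $\partial F$ through $-\zeta$. It has a sector in common with $F$; let $p$ be a point of that sector. The rays $[p,-\zeta)$ and $[p,\xi)$ form a line. By \eqref{equation:locally_constant}, the rays $[p,-\zeta)$ and $[p,\xi')$ form a local geodesic, and hence a line. Any apartment containing this line contains $p$ and has the smallest simplex through $-\zeta$ at infinity. By convexity it contains $p-Q_\zeta$.
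\end{proof}

\begin{lemma}\label{lemma:contract}
Let $a_j\in\Aut(X)$ translate $F$ by the vector $v_j$, and let $\zeta\in\partial F$. Suppose that for each $t\geq0$ we have $v_j-t\zeta\in Q_\zeta$ for all large $j$. If $\xi_j\to\xi$ are points of one type and $\xi$ is opposite $-\zeta$, then $a_j\xi_j\to\zeta$.
\end{lemma}

\begin{proof}
Take $p$ from Lemma \ref{lemma:anchor} and fix $t$. For large $j$, the segment from $p-v_j$ to $p-v_j+t\zeta$ lies in $p-Q_\zeta$. It is therefore an initial segment of $[p-v_j,\xi_j)$. Applying $a_j$, we find that $[p,a_j\xi_j)$ begins with $[p,p+t\zeta]$.
\end{proof}

We call $g\in\Aut(X)$ \emph{regular} if it translates an apartment by a vector $v$ that is parallel to no wall. We write $g^+$ and $g^-$ for the chambers into which $v$ and $-v$ point. These are the strongly regular elements of \cite{CC}, where their dynamics are studied in general. By Lemma \ref{lemma:contract},
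\begin{equation}\label{equation:north_south}
g^nc\to g^+\text{ as $n\to\infty$, uniformly on compact sets of chambers opposite $g^-$.}
\end{equation}

To measure displacement, fix $o\in X$. For $c\in\Ch$, let $b_c$ be a Busemann function of its midpoint, decreasing towards $c$, and put
\[
\sigma(g,c)=b_c(g^{-1}o)-b_c(o).
\]
Then
\begin{equation}\label{equation:cocycle}
\sigma(gh,c)=\sigma(g,hc)+\sigma(h,c)\qquad\text{and}\qquad|\sigma(g,c)|\leq d_X(o,go).
\end{equation}

\begin{lemma}\label{lemma:displace}
Let $\zeta$ be the midpoint of a chamber of $\partial F$, and let $K$ be a compact set of chambers opposite $-\zeta$. There is a constant $B$ such that
\[
\sigma(a,c)\geq\tfrac12|v|-B
\]
whenever $c\in K$ and $a\in\Aut(X)$ translates $F$ by a vector $v\in Q_\zeta$.
\end{lemma}

\begin{proof}
By compactness, finitely many points $p$ suffice in Lemma \ref{lemma:anchor} for all $c\in K$. Computing in the apartment given by that lemma, we have
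\[
b_c(a^{-1}p)-b_c(p)=b_c(p-v)-b_c(p)=\langle v,\zeta\rangle\geq\tfrac12|v|.
\]
Replacing $p$ by $o$ changes the left side by at most $2d_X(o,p)$.
\end{proof}

\subsection{Regular Elements of a Lattice}

For cocompact lattices, the next statement is a form of the density of periodic flats \cite[Theorem 8.9]{BB}. The recurrence argument behind it needs only finite covolume.

\begin{proposition}\label{proposition:regular}
Let $\Gamma$ be a lattice, and let $U,U'\subset\Ch$ be nonempty open sets. There is a regular $g\in\Gamma$ with $g^+\in U$ and $g^-\in U'$.
\end{proposition}

\begin{proof}
After passing to a subgroup of finite index, we may assume that $\Gamma$ preserves types in $X$. By Lemma \ref{lemma:deform}(3), there are opposite chambers $c\in U$ and $c'\in U'$. Let $F$ be an apartment with both at infinity, let $C_*$ be an alcove of $F$, and let $\tau$ be a type-preserving translation of $F$ pointing into the interior of $c$. For a large integer $k$, put $A_i=\tau^{(2i-1)k}C_*$ for $i\in\Z$. Let $\delta$ be the Weyl distance and let $w=\delta(A_0,A_1)$. Each wall of $F$ separates exactly one consecutive pair $A_i,A_{i+1}$. Hence $\ell(w^n)=|n|\ell(w)$ for all $n$, and the combinatorial convex hull of the $A_i$ is $F$.

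Form a directed graph on the alcoves of $X$ with an arrow $C\to C'$ when $\delta(C,C')=w$. The number of alcoves containing a panel depends only on the type of the panel \cite{Pa}. So every alcove has the same number $q_w$ of incoming arrows and of outgoing arrows. Let $\mathcal{R}$ be the set of alcoves reachable from $\Gamma A_1$ by directed paths. Weight each $\Gamma$-orbit of alcoves or arrows by the reciprocal of the order of a stabilizer. The arrows starting in $\mathcal R$ and the arrows ending in $\mathcal R$ then have the same finite total weight, namely $q_w$ times the weight of $\mathcal R$. The first set is contained in the second, so they are equal. In particular $A_0\in\mathcal R$.

We obtain a directed path $C_0\to\dots\to C_n$ with $C_0=A_0$, $C_1=A_1$ and $C_n=gC_0$ for some $g\in\Gamma$. Extend it by $C_{i+n}=gC_i$. Since lengths add, $\delta(C_i,C_j)=w^{j-i}=\delta(A_i,A_j)$. By \cite[Theorem 5.73]{AB}, the map $A_i\mapsto C_i$ extends to a type-preserving isomorphism $\phi$ from $F$ to an apartment. The extension is unique, because the $A_i$ have convex hull $F$. It follows that $g\phi=\phi\tau^{2kn}$. So $g$ is regular, with $g^+=\phi(c)$ and $g^-=\phi(c')$.

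Finally, $\phi$ fixes the combinatorial convex hull of $A_0$ and $A_1$. When $k$ is large, this hull contains any prescribed ball of $F$ around $C_*$. Thus $g^+\in U$ and $g^-\in U'$.
\end{proof}

\subsection{Families in General Position}

In a flag variety, dimension counting shows that only boundedly many generic Schubert divisors pass through one point. The following proposition gives the same conclusion for an arbitrary $X$, with convexity in place of dimension.

\begin{proposition}\label{proposition:general_position}
Let $h$ be a regular automorphism translating the apartment $F$, and let $c$ be opposite every chamber of $\partial F$. There is a constant $M$ such that each $c'\in\Ch$ is opposite $h^kc$ for all but at most $M$ integers $k$.
\end{proposition}

\begin{proof}
Fix $p\in F$, and let $v$ be the translation vector of $h$. Opposition is open, so there is $R$ with the following property. If the ray from $p$ to a chamber agrees up to length $R$ with the ray from $p$ to a chamber of $\partial F$, then the first chamber is opposite $c$.

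Consider the restriction $b$ of $b_{c'}$ to $F$. Each alcove of $F$ lies in an apartment with $c'$ at infinity. So $b$ is affine on each alcove, and its gradient there is one of the $2m$ unit vectors pointing to midpoints of chambers. Since $b$ is convex, it is the maximum of at most $2m$ affine functions. The regions where these attain the maximum are convex unions of alcoves. Hence $b$ is locally affine outside a union of at most $\binom{2m}2$ walls.

The vector $v$ is parallel to no wall. So the number of $k\in\Z$ for which $p+kv$ is within distance $R$ of one of these walls is bounded by a constant $M$ that does not depend on $c'$. For any other $k$, the function $b$ is affine on the ball of radius $R$ around $p+kv$, say with gradient $-\zeta$. It decreases at unit speed along $[p+kv,p+kv+R\zeta]$, so this segment is the beginning of the ray from $p+kv$ to $c'$. Applying $h^{-k}$ shows that $h^{-k}c'$ is opposite $c$.
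\end{proof}

\section{Moving Chambers to Opposite Chambers}\label{section:opposite}

A regular element contracts only those chambers that are opposite its repelling chamber. To play ping-pong against a set $S$ of automorphisms, we therefore need an open set $U\subset\Ch$ that is opposite all of its translates under $S$. Here two sets of chambers are \emph{opposite} if every member of one is opposite every member of the other. This section produces such sets, first for $\Z^2$ and then for a single automorphism.

Every automorphism of $X$ either fixes a point or is \emph{hyperbolic}, meaning that it translates a line \cite{Br}. In a lattice, the hyperbolic elements are those of infinite order.

\subsection{Groups of Translations}

Let $H\cong\Z^2$ be a subgroup of a lattice. By the Flat Torus Theorem \cite[II.7.1]{BH}, it acts faithfully and cocompactly by translations on an apartment $F$. Let $v(a)$ be the translation vector of $a\in H$, and let $H^N$ be the subgroup of $N$-th powers.

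\begin{proposition}\label{proposition:flat}
There are an integer $N\geq1$, a nonempty compact open set $U\subset\Ch$, and a compact set $K\subset\Ch$ opposite $U$, such that $K$ contains the chambers of $\partial F$ and
\[
aU\subset K\qquad\text{for all }a\in H^N\setminus\{1\}.
\]
\end{proposition}

\begin{proof}
By Proposition \ref{proposition:generic}(1), some chamber $c$ is generic for $(s,-s)$ for every vertex $s$ of $\partial F$. Let $L$ be the finite set consisting of the chambers of $\partial F$ and the chambers $\pi_{s,-s}(c)$. Then $c$ is opposite $L$. Choose compact open neighborhoods $U_0$ of $c$ and $K$ of $L$ that are opposite each other. We claim that some $N$ and some compact open neighborhood $U\subset U_0$ of $c$ have the required property.

If not, there are elements $h_j\in H\setminus\{1\}$ and chambers $c_j\to c$ such that $a_jc_j\notin K$, where $a_j=h_j^{j!}$. After passing to a subsequence, $a_jc_j$ converges to a chamber outside $K$, and we are in one of the following two cases.

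\emph{Case 1: all $v(h_j)$ lie in one open Weyl cone.} A translation in $H$ preserves each family of parallel walls. So its components normal to the walls lie in a discrete set. The distance from $v(a_j)=j!\,v(h_j)$ to the boundary of the cone therefore tends to infinity. By Lemma \ref{lemma:contract}, $a_jc_j$ converges to a chamber of $\partial F$. This is a contradiction.

\emph{Case 2: all $v(h_j)$ point to one vertex $s$.} Put $s'=-s$, and use the notation $x(\cdot)$, $y(\cdot)$, $e(\cdot)$ of Section \ref{section:generic}. We first show that
\begin{equation}\label{equation:transverse}
a_jy(c_j)\to y(c).
\end{equation}
The elements of $H$ translating in the directions $\pm s$, together with the identity, form a cyclic group $\langle h\rangle$. Thus $a_j=h^{n_j}$ with $j!$ dividing $n_j$. The union of the lines from $s'$ to $s$ is a convex set $P=\R\times T$. On it, $h$ acts by a translation of $\R$ and an isometry $h_T$ of $T$. Let $\bar h=(\mathrm{id},h_T)$. This isometry of $P$ fixes any given $p\in F$, and it acts on $\partial P$ in the same way as $h$.

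Each neighbor $y$ of $s'$ lies in the boundary of an apartment together with $s$ and $s'$, so $[p,y)\subset P$. Fix $R$. By \eqref{equation:locally_constant}, the initial segments of length $R$ of these rays form a finite set, which $\bar h$ permutes. For large $j$, the power $\bar h^{n_j}$ fixes every one of them. So $[p,a_jy(c_j))$ and $[p,y(c_j))$ agree up to length $R$. Since $y(c_j)\to y(c)$, this proves \eqref{equation:transverse}.

By Lemma \ref{lemma:contract}, the images under $a_j$ of the vertices of $c_j$ opposite $s'$ converge to $s$. So the limit of $a_jc_j$ has the form $\{s,z\}$, where $z=\lim a_jx(c_j)$. We have $d(a_jx(c_j),a_jy(c_j))=m-2$, and \eqref{equation:transverse} gives $d(z,y(c))\leq m-2$. The only neighbor of $s$ with this property is $e(c)$. Hence the limit is $\pi_{s,s'}(c)\in L$, which is again a contradiction.
\end{proof}

\subsection{A Single Automorphism}

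For mixed identities we are not allowed to pass to powers, so we need a different argument. Automorphisms of generalized polygons that send no vertex of one type to an opposite vertex are known to have many fixed vertices; see \cite{PTV}. The next lemma is a local version of this principle.

\begin{lemma}\label{lemma:midpoint}
Let $g\in\Aut(X)$, and let $V$ be a nonempty open set of vertices such that $d(x,gx)\leq m-2$ for all $x\in V$. Then some $x\in V$ is within distance $\frac m2-1$ of a vertex fixed by $g$.
\end{lemma}

\begin{proof}
Choose $x_0\in V$ maximizing $D=d(x_0,gx_0)$, and let $(x_0,\dots,x_D)$ be the geodesic from $x_0$ to $gx_0$. Let $j$ be the least nonnegative integer such that either $j>D/2$ or $gx_j\neq x_{D-j}$. Note that $j\geq1$. If $D$ is even and $j>D/2$, then $g$ fixes $x_{D/2}$ and we are done.

Otherwise $j\leq D-j+1$ and $x_{D-j+1}=gx_{j-1}$. Bend the path $(x_j,x_{j-1},\dots,x_0)$ at $x_j$ to obtain a path $(x_j,x'_{j-1},\dots,x'_0)$ with $x'_0\in V$. Consider
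\[
x'_0,\ \dots,\ x'_{j-1},\ x_j,\ \dots,\ x_{D-j+1},\ gx_j,\ gx'_{j-1},\ \dots,\ gx'_0.
\]
This path has length $j+(D-2j+1)+1+j=D+2$. We check that it does not backtrack. At $x_j$, we may choose $x'_{j-1}$ different from the vertex that follows $x_j$. If $D-j+1>j$, then $j\leq D/2$, so $x_{D-j}\neq gx_j$ and there is no backtracking at $x_{D-j+1}$. At $gx_j$, we have $gx_{j-1}\neq gx'_{j-1}$.

Since $D+2\leq m$, the path is a geodesic. So $d(x'_0,gx'_0)=D+2$, contrary to the choice of $x_0$.
\end{proof}

Opposition between chambers and their translates is also the theme of \cite{LLV}, in types $\widetilde A_2$ and $\widetilde C_2$. Lemma \ref{lemma:midpoint} lets us treat all three types at once.

\begin{proposition}\label{proposition:single}
If $g\in\Aut(X)$ is hyperbolic, then the chambers $c$ that are opposite $gc$ form a dense open subset of $\Ch$.
\end{proposition}

\begin{proof}
Openness is clear. We begin by locating the fixed vertices of $g$. Let $\xi^\pm$ be the endpoints of an axis of $g$, let $p$ be a point on that axis, and let $z$ be a fixed vertex. The displacement function of $g$ is convex and bounded on $[p,z)$, and it is minimal at $p$. So this ray lies in the union of the axes of $g$. That union splits as a product with a line \cite[II.6.8]{BH}, and hence $z$ lies on a Tits geodesic from $\xi^-$ to $\xi^+$. If $\xi^\pm$ are vertices, call them $s$ and $s'$. If not, there are just two such geodesics, forming a cycle of length $2m$, and we let $s$ and $s'$ be opposite vertices of this cycle. In both cases, every fixed vertex lies on a geodesic from $s$ to $s'$.

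By Proposition \ref{proposition:generic} and Lemma \ref{lemma:deform}(1), the vertices of chambers generic for $(s,s')$ form a dense open set of vertices, and none of them is within distance $\frac m2-1$ of a fixed vertex. By Lemma \ref{lemma:midpoint}, the open set of vertices $x$ that are far from $gx$ is dense.

It therefore suffices to approximate a chamber $\{x,y\}$ with $x$ far from $gx$ and $y$ far from $gy$. Note that $x$ is also far from $g^{-1}x$. By \eqref{equation:neighbors} and Lemma \ref{lemma:deform}(2), we can move $y$ slightly among the neighbors of $x$ so that it is far from $gx$ and from $g^{-1}x$, while remaining far from its own image. Now $x$ and $y$ are both far from $gx$ and $gy$.
\end{proof}

For elements of finite order we will need only a weaker statement. Topological freeness of this kind appears in the work of Ciobotaru and Le Bars \cite{CL} on $C^*$-simplicity; here is a direct proof.

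\begin{lemma}\label{lemma:free}
If $g\in\Aut(X)$ is not the identity, then its set of fixed chambers has empty interior.
\end{lemma}

\begin{proof}
Let $\Phi$ be this interior, and suppose that it is nonempty. Let $V$ be the set of vertices of chambers in $\Phi$. By Lemma \ref{lemma:deform}, $V$ is open, and each of its vertices lies in two chambers of $\Phi$. So $g$ fixes $V$ pointwise. Let $y$ be any neighbor of a vertex $x\in V$. By Lemma \ref{lemma:deform}(2), $y$ has a second neighbor $x'\in V$. As $m\geq3$, it is the only common neighbor of $x$ and $x'$, and so $gy=y$.

Thus the open set of chambers with a vertex in $V$ is contained in $\Phi$. Since the graph $\partial X$ is connected, $\Phi=\Ch$ and $g$ fixes every vertex. Then $g$ preserves each apartment and acts on it by a translation. By thickness, each wall bounds the intersection of two apartments, so $g$ also preserves each wall. Hence $g$ is the identity.
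\end{proof}

\subsection{A Check on the Hypotheses}

It is instructive to see where these arguments stop working. For a product of two trees we have $m=2$. Then $x(c)=y(c)=e(c)$, so no chamber is generic. Irreducibility entered the proof of Proposition \ref{proposition:generic} through the inequality $m-1\geq2$.

The discreteness of $X$ is needed as well. For a diagonalizable $\Z^2$ in $SL_3(\R)$, the translation vectors of a finite-index subgroup may come arbitrarily close to a wall without lying on it. The two cases in the proof of Proposition \ref{proposition:flat} then no longer describe all limits. This agrees with a result of Dey and Hurtado \cite{DH}, which rules out ping-pong of this kind for a subgroup $\Z^2*\Z$ of $SL_3(\Z)$; see the discussion in \cite{DKT}.

\section{Three Games of Ping-Pong}\label{section:pingpong}

We now have what we need for the results announced in the introduction. In this section $\Gamma$ is a lattice on $X$.

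\subsection{Free Products}

The proof below follows the usual pattern for undistorted free products, as in \cite{DKT}, with the cocycle $\sigma$ in the role of the operator norm.

\begin{theorem}\label{theorem:free_product}
Let $H\cong\Z^2$ be a subgroup of $\Gamma$. There are a finite-index subgroup $H'\leq H$ and a regular element $g\in\Gamma$ such that the natural map $H'*\langle g\rangle\to\Gamma$ is injective and has undistorted image. In particular, if $\Gamma$ is cocompact, then it contains an undistorted subgroup isomorphic to $\Z^2*\Z$.
\end{theorem}

\begin{proof}
Take $N$, $U$ and $K$ from Proposition \ref{proposition:flat}. The compact set $U$ is opposite every chamber of $\partial F$. Applying Lemma \ref{lemma:displace} to each of the $2m$ Weyl cones, we find $B$ with $\sigma(a,c)\geq\frac12|v(a)|-B$ for all $a\in H$ and $c\in U$. Replace $N$ by a large multiple and set $H'=H^N$. Then
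\[
aU\subset K\quad\text{and}\quad\sigma(a,c)\geq\tfrac14|v(a)|\qquad\text{for }a\in H'\setminus\{1\},\ c\in U.
\]
By Proposition \ref{proposition:regular}, there is a regular $g\in\Gamma$ with $g^+,g^-\in U$. The set $K$ is opposite both of these chambers. By \eqref{equation:north_south} and Lemma \ref{lemma:displace}, we may replace $g$ by a power so that
\[
g^nK\subset U\quad\text{and}\quad\sigma(g^n,c)\geq|n|\qquad\text{for }n\neq0,\ c\in K.
\]

Consider a nonempty reduced word in $H'*\langle g\rangle$, with syllables $a_i$ and $g^{n_j}$, and let $\gamma\in\Gamma$ be its value. Choose $c\in U$ if the rightmost syllable lies in $H'$, and $c\in K$ otherwise. As the syllables are applied from right to left, each $a_i$ acts on a chamber of $U$ and each $g^{n_j}$ acts on a chamber of $K$. By \eqref{equation:cocycle},
\[
d_X(o,\gamma o)\geq\sigma(\gamma,c)\geq\tfrac14\sum_i|v(a_i)|+\sum_j|n_j|.
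\]
The right side is at least a fixed positive multiple of the word length in $H'*\langle g\rangle$. This proves both injectivity and undistortedness. The last assertion follows because a cocompact lattice contains $\Z^2$ by \cite[Theorem 8.9]{BB}.
\end{proof}

\begin{remark}
If $\Gamma$ is cocompact, then it has one end, while $\Z^2*\Z$ has infinitely many. So the subgroup has infinite index. It contains $H'*gH'g^{-1}\cong\Z^2*\Z^2$. All of this applies to the simple lattices of \cite{LW}.
\end{remark}

\subsection{Mixed Identities}

Next we play against a finite set of hyperbolic elements.

\begin{theorem}\label{theorem:mif}
Let $a_1,\dots,a_k\in\Gamma$ have infinite order, where $k\geq1$, and let $n_1,\dots,n_k$ be nonzero integers. There is $g\in\Gamma$ with
\[
a_1g^{n_1}\cdots a_kg^{n_k}\neq1.
\]
In particular, a torsion-free lattice is mixed-identity free.
\end{theorem}

\begin{proof}
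By Proposition \ref{proposition:single}, some chamber is opposite all of its translates under the $a_i$. So there is a nonempty compact open set $U$ that is opposite $K=\bigcup_ia_iU$. Choose a regular $g\in\Gamma$ with $g^\pm\in U$, and let $A=\max_id_X(o,a_io)$. As before, after replacing $g$ by a power, we have $g^nK\subset U$ and $\sigma(g^n,c)\geq A+1$ for all $n\neq0$ and $c\in K$. For $c\in K$, equation \eqref{equation:cocycle} now gives
\[
\sigma(a_1g^{n_1}\cdots a_kg^{n_k},c)\geq k(A+1)-kA>0.
\]
So the product is not the identity.

A nontrivial element of $\Gamma*\langle x\rangle$ is conjugate to a nontrivial element of $\Gamma$, to a nontrivial power of $x$, or to a word $a_1x^{n_1}\cdots a_kx^{n_k}$ with all $a_i\neq1$ and $n_i\neq0$. In the first two cases, any regular element gives a nontrivial value. If $\Gamma$ is torsion-free, the third case is the one just treated.
\end{proof}

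\subsection{Selflessness}

We use a combinatorial criterion of Ozawa, called property $\mathrm{P}_{\mathrm{PHP}}$. It was applied to linear groups in \cite{Oz} and \cite{Vi}. Our verification has the same shape, with Proposition \ref{proposition:general_position} supplying the bound on overlaps.

\begin{theorem}[Ozawa, \cite{Oz}]\label{theorem:ozawa}
Let $G$ be a countable group. Suppose that for every finite set $E\subset G$, every $\varepsilon>0$ and every sufficiently large $n$, there are elements $t_i\in G$ and subsets $C_i\subset D_i\subset G$, for $1\leq i\leq n$, such that
\begin{enumerate}
\item the sets $aC_i$ and $at_i^{-1}(G\setminus D_i)$, for $a\in E$ and $1\leq i\leq n$, are pairwise disjoint; and
\item each element of $G$ lies in $D_i\cup t_i^{-1}(G\setminus C_i)$ for at most $\varepsilon\sqrt n$ indices $i$.
\end{enumerate}
Then $C^*_r(G)$ is selfless.
\end{theorem}

\begin{theorem}\label{theorem:selfless}
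For every lattice $\Gamma$ on $X$, the algebra $C^*_r(\Gamma)$ is selfless. In particular, it has stable rank one and strict comparison.
\end{theorem}

\begin{proof}
For $c\in\Ch$, let $Z(c)$ be the closed set of chambers that are not opposite $c$. By Proposition \ref{proposition:regular} and Lemma \ref{lemma:deform}(3), there exist $h$ and $c$ as in Proposition \ref{proposition:general_position}. Let $M$ be the resulting constant, and fix $E$ and $n$. Consider the following two conditions on a tuple $(c_1,\dots,c_{2n})\in\Ch^{2n}$.
\begin{itemize}
\item[(a)] No chamber lies in $Z(c_i)$ for more than $M$ indices $i$.
\item[(b)] The chambers $ac_i$, for $a\in E$ and $1\leq i\leq2n$, are pairwise distinct.
\end{itemize}
Condition (a) is open, since $\Ch$ is compact and opposition is open. It holds for $c_i=h^ic$. Condition (b) is open and dense, by Lemma \ref{lemma:free} and because $\Ch$ has no isolated points. By Proposition \ref{proposition:regular}, there are therefore regular elements $t_1,\dots,t_n\in\Gamma$ such that the $2n$ chambers $t_i^\pm$ satisfy both conditions.

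By (a) and compactness, the sets $Z(t_i^\pm)$ have open neighborhoods $O_i^\pm$ such that no chamber lies in more than $M$ of them. By (b), the chambers $t_i^\pm$ have open neighborhoods $U_i^\pm\subset O_i^\pm$ such that the sets $aU_i^\pm$, for $a\in E$, are pairwise disjoint. By \eqref{equation:north_south}, after replacing each $t_i$ by a power we have
\[
t_i(\Ch\setminus O_i^-)\subset U_i^+\qquad\text{and}\qquad t_i^{-1}(\Ch\setminus O_i^+)\subset U_i^-.
\]

Fix $c_0\in\Ch$. For $Y\subset\Ch$, write $[Y]=\{\gamma\in\Gamma:\gamma c_0\in Y\}$. Put $C_i=[U_i^+]$ and $D_i=[O_i^+]$. Then
\[
t_i^{-1}(\Gamma\setminus D_i)\subset[U_i^-]\qquad\text{and}\qquad t_i^{-1}(\Gamma\setminus C_i)\subset[O_i^-].
\]
The first inclusion gives condition (1) of Theorem \ref{theorem:ozawa}. The second shows that each element of $\Gamma$ lies in $D_i\cup t_i^{-1}(\Gamma\setminus C_i)$ for at most $M$ indices. As $M$ does not depend on $n$, condition (2) holds for $n\geq M^2/\varepsilon^2$. The final assertion follows from \cite{Ro}.
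\end{proof}

\section{Open Questions: Surface Groups and Torsion}\label{section:questions}

We end with three problems that these methods do not resolve. The subgroups in Theorem \ref{theorem:free_product} are free products, and it would be desirable to find one-ended hyperbolic subgroups as well.

\begin{question}
Does every cocompact lattice on $X$ contain the fundamental group of a closed surface of genus at least two?
\end{question}

In Proposition \ref{proposition:flat} we passed to a subgroup of finite index in order to control the action transverse to a wall. Without this step, the orbit of a generic chamber can have infinitely many limit points.

\begin{question}
Can one always take $H'=H$ in Theorem \ref{theorem:free_product}?
\end{question}

Finally, an element of finite order may fix enough vertices that Lemma \ref{lemma:midpoint} yields no contradiction. This is why Theorem \ref{theorem:mif}, unlike Theorem \ref{theorem:selfless}, has a hypothesis on torsion.

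\begin{question}
Which lattices with torsion on exotic buildings of type $\widetilde C_2$ or $\widetilde G_2$ are mixed-identity free?
\end{question}

\end{document}
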